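\documentclass[sigconf,nonacm]{acmart}
\usepackage{enumerate}
\usepackage{thm-restate}

\theoremstyle{acmplain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}

\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bzer}{\boldsymbol{0}}

\begin{document}

\title{Termination of commutative linear loops via common eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1, \ldots, A_k$ be commuting $d \times d$ rational matrices and let $\mathcal{C} \subset \mathbb{R}^d$ be a rational polyhedral cone.
Does $\mathcal{C}$ contain the whole orbit of some non-zero vector?
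Dong proved that this loop termination problem is decidable for invertible matrices, using a procedure of Einsiedler, Mouat and Tuncel that finds positive elements in modules over polynomial rings.
We give a short elementary proof, which also covers singular matrices.
The answer is yes exactly when an explicit rational matrix has a non-zero kernel, or $\mathcal{C}$ contains a common eigenvector of $A_1, \ldots, A_k$ with non-negative eigenvalues.
The proof of this criterion uses only the Cayley--Hamilton theorem, compactness of the unit sphere and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper is about multipath linear loops with real variables, that is, programs of the form
\begin{equation}\label{eq:loop}
\textit{while } \bx \in \mC \textit{ do } (\bx := A_1 \bx \textit{ or } \cdots \textit{ or } \bx := A_k \bx).
\end{equation}
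The updates $A_1, \ldots, A_k$ are $d \times d$ matrices, and the guard is a polyhedral cone
\begin{equation}\label{eq:defC}
\mC := \left\{\bx \in \R^d \;\middle|\; \bc_i^{\top} \bx \geq 0 \text{ for } 1 \leq i \leq n \right\}.
\end{equation}
The question is whether some non-zero initial value keeps the loop running forever, whichever branches are taken.

For a single update and a polyhedral guard, termination was shown to be decidable over the reals by Tiwari~\cite{tiwari}, over the rationals by Braverman~\cite{braverman}, and over the integers by Hosseini, Ouaknine and Worrell~\cite{how}.
These results do not decide termination from a \emph{given} initial value.
That question contains the Positivity Problem for linear recurrence sequences, which is tied to open problems in Diophantine approximation~\cite{ow}.

For several updates, Dong~\cite{dong} proved that the question about the loop~\eqref{eq:loop} is decidable when the data are rational and the matrices are invertible and \emph{commute}.
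His proof, the only one we know of, passes to the dual cone and asks whether its orbit generates a salient cone.
This is turned into a search for a positive element in a submodule of $\R[X_1, \ldots, X_k]^n$.
Generators of the submodule are computed, and the search is carried out by the procedure of Einsiedler, Mouat and Tuncel~\cite{emt}, made effective by Tarski's theorem.
An induction on $d$ through quotient spaces completes the argument.

We give a direct proof of Dong's theorem, without the invertibility assumption (Theorem~\ref{thm:main}).
The initial values that keep the loop running form a closed cone $\mN$ which every update preserves.
Whether $\mN$ contains a line is a question of linear algebra.
If it contains no line but is non-zero, then it contains a common eigenvector of the updates with non-negative eigenvalues.
The orbit of such a vector lies on a ray, so the guard needs to be checked only once.
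We find the eigenvector by shrinking $\mN$ and then minimising a linear form.
This treats all $k$ matrices together, and needs neither a fixed point theorem nor a normal form.
Of the steps of Dong's proof, only the appeal to Tarski's theorem remains, and even that can be replaced by linear programming over real algebraic numbers.

The ingredients have a history.
For a single update, the idea of finding an eigenvector in the closure of the set of non-terminating values is due to Tiwari~\cite{tiwari}, who used Brouwer's fixed point theorem.
The closest precedent for our Lemma~\ref{lem:criterion} is the version of that argument given by Rebiha, Moura and Matringe~\cite[Section~3.1]{rmm} for one update and one strict inequality.
They factor out the subspace on which all iterates of the guard vanish, and normalise by a sum of these iterates before applying Brouwer's theorem.
Karimov, Ouaknine and Worrell~\cite[Lemma~7]{kow} use Kakutani's theorem in a similar way for linear constraint loops.
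The existence of a common eigenvector for commuting cone-preserving maps (Proposition~\ref{prop:eigen}) is a classical part of Krein--Rutman theory~\cite{kr,bakhtin}, and we do not claim the statement as new.
We prove it in full by combining two known devices.
One is the \emph{core} of a cone-preserving map, which Pullman~\cite{pullman} introduced to prove the Perron--Frobenius theorem and which Tam and Schneider~\cite{ts} studied for general cones.
The other, familiar from the work of Choquet and Deny~\cite{cd} on abelian groups, is that an extremal element which is a positive combination of its translates is proportional to each of them.
Our contribution is to put these together into a short, self-contained solution of the multipath problem.

\section{Preliminaries}\label{sec:prelim}
\subsection{Cones and orbits}
By a \emph{cone} we mean a non-empty subset of $\R^d$ that is stable under addition and under multiplication by non-negative reals.
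A cone $\mK$ is \emph{non-zero} if $\mK \neq \{\bzer\}$, and \emph{invariant} under a matrix $A$ if $A\mK \subset \mK$.
We write $\|\cdot\|$ for the Euclidean norm.

For commuting matrices $A_1, \ldots, A_k$, the monoid $\langle A_1, \ldots, A_k \rangle$ consists of the products $A_1^{m_1} \cdots A_k^{m_k}$ with exponents in $\N = \{0, 1, \ldots\}$.
The \emph{orbit} $\langle A_1, \ldots, A_k \rangle \cdot \bv$ is the set of all $A\bv$ with $A$ in this monoid.

\subsection{The theory of the reals}
Tarski's theorem~\cite{tarski} provides an algorithm that decides whether a given Boolean combination of polynomial equations and inequalities with rational coefficients has a real solution.

\section{Overview of the decision procedure}\label{sec:overview}
The procedure rests on two statements, which we prove in Sections~\ref{sec:eigen} and~\ref{sec:criterion}.
The first is purely geometric.

\begin{restatable}{prop}{propeigen}\label{prop:eigen}
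Let $\mN \subset \R^d$ be a non-zero closed cone, invariant under commuting matrices $A_1, \ldots, A_k \in \R^{d \times d}$.
Suppose that some linear form $\ell$ is strictly positive on $\mN \setminus \{\bzer\}$.
Then there are $\bu \in \mN \setminus \{\bzer\}$ and reals $\lambda_1, \ldots, \lambda_k \geq 0$ with $A_j \bu = \lambda_j \bu$ for all $j$.
\end{restatable}

Now fix commuting matrices $A_1, \ldots, A_k$ and a guard $\mC$ as in~\eqref{eq:defC}.
Let $G$ be the $nd^k \times d$ matrix whose rows are
\begin{equation}\label{eq:defG}
\bc_i^{\top} A_1^{m_1} \cdots A_k^{m_k}, \quad 1 \leq i \leq n, \quad 0 \leq m_1, \ldots, m_k < d.
\end{equation}
The second statement replaces the infinitely many constraints on an orbit by finitely many.

\begin{restatable}{lem}{lemcriterion}\label{lem:criterion}
The cone $\mC$ contains the orbit of a non-zero vector if and only if some $\bu \in \R^d \setminus \{\bzer\}$ satisfies at least one of these conditions:
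\begin{enumerate}[(i)]
    \item $G \bu = \bzer$.
    \item $\bu \in \mC$, and there are reals $\lambda_1, \ldots, \lambda_k \geq 0$ with $A_j \bu = \lambda_j \bu$ for all $j$.
\end{enumerate}
\end{restatable}

Decidability follows at once.

\begin{thrm}\label{thm:main}
There is an algorithm that takes commuting matrices $A_1, \ldots, A_k \in \Q^{d \times d}$, invertible or not, and vectors $\bc_1, \ldots, \bc_n \in \Q^d$, and decides whether some $\bv \in \R^d \setminus \{\bzer\}$ satisfies $\langle A_1, \ldots, A_k \rangle \cdot \bv \subset \mC$, where $\mC$ is the cone~\eqref{eq:defC}.
\end{thrm}
\begin{proof}
Compute $G$.
The condition ``$\bu \neq \bzer$, and (i) or (ii) holds'' of Lemma~\ref{lem:criterion} is expressed by a Boolean combination of polynomial equations and inequalities with rational coefficients in the $d + k$ real unknowns $\bu, \lambda_1, \ldots, \lambda_k$.
By Tarski's theorem we can decide whether it has a solution.
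\end{proof}

Tarski's theorem is only a convenience here.
Condition~(i) has a non-zero solution exactly when $G$ has rank less than $d$.
In condition~(ii), each $\lambda_j$ is one of the finitely many eigenvalues of $A_j$, and $\bu$ can be scaled so that one of its coordinates is $1$ or $-1$.
Each choice of eigenvalues, coordinate and sign leaves a system of linear equations and inequalities with real algebraic coefficients, which Fourier--Motzkin elimination solves.

\section{Common eigenvectors in a cone}\label{sec:eigen}
To prove Proposition~\ref{prop:eigen}, we first shrink $\mN$ to a cone in which every vector is a sum $t\bu + A_1 \bu + \cdots + A_k \bu$ of vectors of that same cone.
We then pick a vector for which the terms of this sum must be parallel.

\propeigen*
\begin{proof}
Choose $t > 0$ such that $-t$ is not an eigenvalue of $A_1 + \cdots + A_k$, and put
\[
A_0 := tI, \qquad S := A_0 + A_1 + \cdots + A_k.
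\]
The matrix $S$ is invertible, commutes with every $A_j$, and satisfies $S\mN \subset \mN$.
Hence $\mN \supset S\mN \supset S^2\mN \supset \cdots$ are non-zero closed cones.
They meet the unit sphere in nested non-empty compact sets, so the closed cone
\[
\mK := \bigcap_{m \in \N} S^m \mN
\]
contains a unit vector.
For all $m$ and $j$ we have $A_j S^m \mN = S^m A_j \mN \subset S^m \mN$ and $S^{-1}(S^{m+1}\mN) = S^m \mN$.
Therefore $\mK$ is invariant under $A_0, \ldots, A_k$ and under $S^{-1}$.

By compactness, there is a vector $\bw$ that minimises $\ell$ among the unit vectors of $\mK$.
Since $\ell(\bw) > 0$, we may rescale $\ell$ so that $\ell(\bw) = 1$.
Then $\|\bx\| \leq \ell(\bx)$ for all $\bx \in \mK$.

Put $\bu := S^{-1}\bw$, a non-zero vector of $\mK \subset \mN$.
We have $\bw = \sum_{j=0}^k A_j \bu$ with every term in $\mK$, so
\[
1 = \sum_{j=0}^k \bw^{\top} A_j \bu \leq \sum_{j=0}^k \|A_j \bu\| \leq \sum_{j=0}^k \ell(A_j \bu) = \ell(\bw) = 1.
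\]
Thus each of the Cauchy--Schwarz inequalities $\bw^{\top} A_j \bu \leq \|A_j \bu\|$ is an equality, which means that $A_j \bu = \|A_j \bu\| \, \bw$ for $0 \leq j \leq k$.
The case $j = 0$ gives $\bw = \bu / \|\bu\|$.
The other cases then give $A_j \bu = \lambda_j \bu$ with $\lambda_j := \|A_j \bu\| / \|\bu\| \geq 0$.
\end{proof}

\section{From linear loops to common eigenvectors}\label{sec:criterion}
It remains to apply Proposition~\ref{prop:eigen} to the cone of non-terminating initial values.

\lemcriterion*
\begin{proof}
\emph{If.}
Suppose that $\bu$ satisfies (i).
By the Cayley--Hamilton theorem, every power of $A_j$ is a linear combination of $I, A_j, \ldots, A_j^{d-1}$.
So for every $i$ and every $A \in \langle A_1, \ldots, A_k \rangle$, the row vector $\bc_i^{\top} A$ is a linear combination of the rows~\eqref{eq:defG} of $G$.
Hence $\bc_i^{\top} A \bu = 0$, and the orbit of $\bu$ lies in $\mC$.
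If instead $\bu$ satisfies (ii), then its orbit consists of non-negative multiples of $\bu \in \mC$, and again lies in $\mC$.

\emph{Only if.}
By assumption, the set
\[
\mN := \left\{\bx \in \R^d \;\middle|\; \langle A_1, \ldots, A_k \rangle \cdot \bx \subset \mC \right\}
\]
contains a non-zero vector.
It is a closed cone, because it is defined by the inequalities $\bc_i^{\top} A \bx \geq 0$ for $1 \leq i \leq n$ and $A \in \langle A_1, \ldots, A_k \rangle$.
The orbit of $\bx$ contains $\bx$ and the orbit of each $A_j \bx$, so $\mN$ lies in $\mC$ and is invariant under each $A_j$.

Suppose that no non-zero vector satisfies (i), and let $\ell(\bx)$ be the sum of the entries of $G\bx$.
For $\bx \in \mN \setminus \{\bzer\}$ these entries are non-negative and not all zero, so $\ell(\bx) > 0$.
Proposition~\ref{prop:eigen} now gives a non-zero $\bu \in \mN \subset \mC$ satisfying (ii).
\end{proof}

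Neither condition can be left out.
Take $d = 2$ and $k = 1$.
For $A_1 = -I$ and $\mC = \{x_1 \geq 0\}$, only (i) has a non-zero solution.
For $A_1 = I$ and $\mC = \R_{\geq 0}^2$, only (ii) has one.

\section{Conclusion and future work}
If a loop with commuting updates and a polyhedral cone as guard has a non-zero non-terminating value, then it has one whose orbit stays on a ray, or one along whose orbit all the guard forms vanish.
This is all that decidability requires.

The criterion does not settle the two extensions proposed in~\cite{dong}.
When the guard is a general polyhedron, homogenising adds a coordinate that must be strictly positive, and this coordinate may vanish on every vector that Lemma~\ref{lem:criterion} provides.
Without commutativity the criterion is false: the matrices
$\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)$
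preserve the cone $\R_{\geq 0}^2$, which contains no line, yet they have no common eigenvector.
Both extensions therefore call for other witnesses of non-termination.

\end{document}
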